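\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\wnt}{wnt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Deciding Conditional Termination by Convexity and Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bozga, Iosif and Kone\v{c}n\'y proved that the states from which an
octagonal integer loop can run forever are described by an octagonal
constraint, computable in polynomial time. They also proved that every
terminating octagonal loop has a computable witness relation with a
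linear ranking function. We give short proofs of both theorems. A
convexity argument shows that, for a loop with $N$ real variables that
has an infinite run, the iterated pre-images stabilize within $2N^2$
steps. A rounding argument carries this over to the integers, and one
application of Farkas' lemma yields the ranking function. The automata
and the periodicity theorems of the original proof are not needed. The
bound $2N^2$ replaces $5^{2N}$ and is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A loop may halt on some inputs and run forever on others. The
\emph{conditional termination} problem is to separate the two kinds of
input. For a loop with transition relation $R\subseteq\Z^N\times\Z^N$,
this means computing the set $\wnt(R)$ of states that start an infinite
run. The natural approximations of this set are the sets $P_n$ of states
that start a run of length $n$. In general these may decrease forever,
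and their intersection may be larger than $\wnt(R)$.

Bozga, Iosif and Kone\v{c}n\'y \cite{BIK} solved the problem for
\emph{octagonal} relations, which are conjunctions of inequalities
$\pm u\pm v\le c$ over the current and next values of the variables. Let
$\mu$ bound the absolute values of the constants $c$. Their main results
\cite[Sections 4.4 and 4.5]{BIK} are the following.
\begin{enumerate}
\item[(A)] The set $\wnt(R)$ is defined by an octagonal constraint, with
  constants of size $O(\mu N2^N)$, that can be computed in time
  $O(N^4(N+\log\mu))$. Termination is decidable within the same time.
\item[(B)] Let $V$ be the restriction of $R$ to source states in
  $P_{5^{2N}}$. Then $R$ is well founded if and only if $V$ is, if and
  only if $V$ has a linear ranking function. Both $V$ and the function
  can be computed in polynomial time.
\end{enumerate}
Their proof encodes $R$ by difference constraints on $2N$ variables, and
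encodes paths in the unfolded constraint graph as runs of weighted
automata with up to $5^{2N}$ states. It then applies the periodicity of
min-plus matrix powers and transfers the outcome back to octagons. The
ranking function comes from a further analysis of cycles in the automata.

\paragraph{Contributions of this paper}
We prove (A) and (B), with better bounds, from three elementary facts.
\begin{itemize}
\item \emph{Convexity} (Lemma~\ref{lem:convex}). Over the reals, if the
  iterated pre-images reach a non-empty limit, then each step on the way
  gives at least one more term $\pm x_i\pm x_j$ its final bound. There
  are only $2N^2$ such terms.
\item \emph{Rounding} (Lemma~\ref{lem:proj}). A real solution of an
  octagonal constraint is still a solution after it is rounded towards
  an integer solution.
\item \emph{Duality} (Lemma~\ref{lem:farkas}). One explicit linear
  system either has a solution, which generates an infinite real run, or
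  has Farkas multipliers, which give a ranking function.
\end{itemize}
We obtain (A) with constants at most $6N^3\mu$ and running time
$O(N^3\log(2N)\log(2N\mu))$ (Theorem~\ref{thm:wnt}). We obtain (B) with
$5^{2N}$ replaced by any integer greater than $2N^2$
(Theorem~\ref{thm:rank}). No result of \cite{BIK} is used. Apart from
textbook linear programming, we cite only the standard algorithm for
normalizing an octagonal constraint. It is also cited in \cite{BIK}, and
here it serves only to bound running times and the size of the output.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:wnt}
contains the convexity argument, which is not specific to octagons.
Section~\ref{sec:oct} proves (A) and (B). For completeness,
Section~\ref{sec:affine} recalls the argument for the other class of
loops decided in \cite{BIK}, the finite monoid affine relations.
Section~\ref{sec:concl} concludes.

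\subsection{Related Work}

Termination of linear loops is surveyed in \cite{survey}. The closest
work to ours is \cite{BIK}, from which we take the statements and the
algorithmic scheme of comparing two consecutive pre-images obtained by
fast exponentiation. Kone\v{c}n\'y \cite{Kon} later computed closed forms
for the powers of an octagonal relation in polynomial time, by
normalizing paths in the unfolded constraint graph so that their detours
fit in a window of polynomial width. A polynomial stabilization bound
could presumably be extracted from that analysis too. Our argument
involves no paths.

Bounding the number of iterations by the number of unknowns is the
principle of the Bellman--Ford algorithm, which Gawlitza and Seidl
\cite{GS} extended to systems of integer equations.
Lemma~\ref{lem:convex} is a geometric statement of the same kind; we have
not found it in this form in the literature. The idea of rounding a
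fractional solution towards a feasible integer point comes from the work
of Hochbaum, Megiddo, Naor and Tamir \cite{HMNT} on integer programs with
two variables per inequality. Closure of octagons under projection is
well known \cite{Mine}.

Farkas' lemma is the usual tool for synthesizing linear ranking functions
\cite{PR}. The link between ranking functions, the displacements $x'-x$
and recession cones is due to Ben-Amram, Dom\'enech and Genaim
\cite{BDG}. Infinite runs are built by summing recession directions in
the work of Leike and Heizmann \cite{LH}, and in the recent proof by
Karimov, Ouaknine and Worrell \cite{KOW} that termination of linear
constraint loops is decidable over the reals (their result does not
extend to the integers). Lemma~\ref{lem:farkas} combines these ideas with
our stabilization bound.

\section{Preliminary Definitions}\label{sec:prelim}

Let $R$ be a binary relation on a set $D$. A \emph{run} is a finite or
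infinite sequence in which every two consecutive elements are related by
$R$. Its \emph{length} is its number of steps. We write $R^n$ for the
$n$-fold composition of $R$, and
$\pre_R(X)=\{x : (x,x')\in R \text{ for some } x'\in X\}$. Thus
$\pre_R^n(D)$ is the set of points that start a run of length $n$. The
\emph{weakest non-termination precondition} $\wnt(R)$ is the set of
points that start an infinite run. The relation is \emph{well founded} if
$\wnt(R)=\emptyset$.

For a non-empty set $X\subseteq\R^k$ and a linear form $e$, let
$h_X(e)=\sup_{x\in X}e(x)\in\R\cup\{\infty\}$. Given a finite set $T$ of
linear forms, a \emph{$T$-polyhedron} is a set defined by inequalities
$e(x)\le c$ with $e\in T$ and $c\in\R$. A non-empty $T$-polyhedron $X$ is
determined by these suprema:
\begin{equation}\label{eq:support}
X=\{x\in\R^k : e(x)\le h_X(e)\text{ for all } e\in T\}.
\end{equation}

We use three facts about linear programming \cite{Sch}. A linear form
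that is bounded above on a non-empty polyhedron attains its supremum. A
system $Mz\le b$ has no real solution if and only if some row vector
$\lambda\ge0$ satisfies $\lambda M=0$ and $\lambda b<0$ (Farkas' lemma).
For integer data, an integer such $\lambda$ can be found in polynomial
time when one exists.

\section{Iterated Pre-images and Non-termination}\label{sec:wnt}

This section first recalls why a stable pre-image is the weakest
non-termination precondition. It then shows that, for convex relations,
stabilization cannot come late.

\begin{prop}\label{prop:basic}
Let $R$ be a relation on $D$ and let $X_n=\pre_R^n(D)$. Then
$X_0\supseteq X_1\supseteq\dots\supseteq\wnt(R)$. If $X_n=X_{n+1}$, then
$\wnt(R)=X_n$.
\end{prop}
\begin{proof}
A prefix of a run is a run, which gives the inclusions. If
$X_n=\pre_R(X_n)$, then every point of $X_n$ has a successor in $X_n$,
and so starts an infinite run.
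\end{proof}

\begin{lem}\label{lem:convex}
Let $K\subseteq\R^N\times\R^N$ be convex and let $Q_n=\pre_K^n(\R^N)$.
Suppose that every $Q_n$ is a $T$-polyhedron, and that $Q_n=W\ne\emptyset$
for all sufficiently large $n$. Then $Q_n=W$ for all $n\ge|T|$.
\end{lem}
\begin{proof}
Note that $W=\pre_K(W)$. Write $h_n=h_{Q_n}$ and $h=h_W$, so that
$h_n\ge h_{n+1}\ge h$. Let
\[
S_n=\{e\in T : h_n(e)>h(e)\}
\]
be the set of forms whose bound is not yet final. These sets decrease and
are eventually empty. By \eqref{eq:support}, $S_n=\emptyset$ implies
$Q_n=W$. It suffices to prove that
\begin{equation}\label{eq:stall}
S_n=S_{n+1}\quad\Longrightarrow\quad S_{n+1}=S_{n+2}.
\end{equation}
Indeed, the sequence then stays constant from its first repetition on. So
it loses an element at every step until it is empty, and
$S_{|T|}=\emptyset$.

Assume that $S_n=S_{n+1}$, and let $e\in S_{n+1}$. Then $h(e)$ is finite,
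so we can choose
\[
w\in W \text{ with } e(w)=h(e),\qquad
x\in Q_{n+1} \text{ with } e(x)>h(e).
\]
Choose successors $w'\in W$ of $w$ and $x'\in Q_n$ of $x$. For
$0<\varepsilon<1$, the pair
\[
(y,y')=(1-\varepsilon)(w,w')+\varepsilon(x,x')
\]
lies in $K$, and $e(y)>h(e)$. We claim that $y'\in Q_{n+1}$ when
$\varepsilon$ is small. By \eqref{eq:support}, we must check that
$g(y')\le h_{n+1}(g)$ for each $g\in T$.
\begin{itemize}
\item If $g\in S_{n+1}$, then $g(w')\le h(g)<h_{n+1}(g)$. So the
  inequality holds for all small $\varepsilon$.
\item If $g\notin S_{n+1}=S_n$, then $h_n(g)=h_{n+1}(g)=h(g)$. Both
  $g(w')$ and $g(x')$ are at most this value, and hence so is $g(y')$.
\end{itemize}
Therefore $y\in Q_{n+2}$, and $e\in S_{n+2}$. This proves
\eqref{eq:stall}.
\end{proof}

\begin{exa}
The hypothesis of finite convergence is needed. For the relation
$x'=2x\wedge-1\le x\le1$ we have $Q_n=[-2^{1-n},2^{1-n}]$ for $n\ge1$.
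For octagonal relations, the integrality of the constants will exclude
such behavior.
\end{exa}

\section{Octagonal Relations}\label{sec:oct}

\subsection{Octagons and Their Projections}

\begin{defi}
An \emph{octagonal constraint} on $x_1,\dots,x_k$ is a finite conjunction
of inequalities $\pm x_i\pm x_j\le c$ with $c\in\Z$, where $i=j$ is
allowed. Its set of real solutions is an \emph{octagon}, and its set of
integer solutions is an \emph{integer octagon}. A \emph{term} is a
non-zero linear form $\pm x_i\pm x_j$.
\end{defi}

There are $4\binom k2+2k=2k^2$ terms. The next lemma contains all that we
need about the relation between real and integer solutions.

\begin{lem}\label{lem:proj}
Let $O\subseteq\R^k$ be an octagon, and let $\pi:\R^k\to\R^\ell$ delete
some of the coordinates.
\begin{enumerate}
\item $\pi(O)$ is an octagon.
\item If $O$ contains an integer point, then
  $\pi(O\cap\Z^k)=\pi(O)\cap\Z^\ell$.
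\end{enumerate}
Consequently, a projection of an integer octagon is an integer octagon.
\end{lem}
\begin{proof}
(1) Delete one variable $z$ at a time. Each inequality that involves $z$
bounds it from above or below, either by $s+c$ or by $c/2$, where
$c\in\Z$ and $s$ is another variable or its negative. A value for $z$
exists if and only if each lower bound is at most each upper bound. Every
such comparison is an octagonal inequality, after doubling if a bound
$c/2$ occurs in it.

(2) After an integer translation we may assume that $0\in O$, so all
constants are non-negative integers. Let $t(a)$ be the real number $a$
rounded towards zero. For every integer $c\ge0$,
\[
a+b\le c\quad\Longrightarrow\quad t(a)+t(b)\le c .
\]
This is clear if $a,b\le0$. If, say, $a>0$, then $t(a)\le a$ and
$t(b)<b+1$, so the integer $t(a)+t(b)$ is less than $c+1$. Since
$t(-a)=-t(a)$, applying $t$ to every coordinate maps $O$ into
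$O\cap\Z^k$. It leaves integer coordinates unchanged. So every integer
point of $\pi(O)$ is the image of an integer point of $O$. The other
inclusion is obvious.
\end{proof}

\subsection{Stabilization of the Pre-images}

For the rest of Section~\ref{sec:oct}, fix an octagonal constraint on the
$2N$ variables $x,x'$. Let $\mu\ge1$ bound the absolute values of its
constants. We assume that it has at most one inequality for each
left-hand side. Let $K$ be its set of real solutions, and let
$R=K\cap\Z^{2N}$ be the \emph{octagonal relation} that it defines. Put
\[
B=2N^2,\qquad Q_n=\pre_K^n(\R^N),\qquad P_n=\pre_R^n(\Z^N).
\]
The runs of $K$ of length $n$ form an octagon $U_n\subseteq\R^{(n+1)N}$,
defined by $n$ copies of the constraint. Projection onto the first state
maps $U_n$ onto $Q_n$, and maps the integer points of $U_n$ onto $P_n$.

\begin{prop}\label{prop:stable}
Suppose that $K$ has an infinite run. Then:
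\begin{enumerate}
\item $Q_B=Q_{B+1}$.
\item If $P_{B+1}\ne\emptyset$, then $P_B=P_{B+1}$, and $R$ has an
  infinite run.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $z$ start an infinite run, so that $z\in Q_n$ for all $n$. By
Lemma~\ref{lem:proj}(1), $Q_n$ is an octagon. Since octagons have integer
constants, $Q_n$ is defined by the inequalities
$e(x)\le\lceil h_{Q_n}(e)\rceil$, where $e$ ranges over the $B$ terms.
For each $e$, these bounds form a non-increasing sequence in
$\Z\cup\{\infty\}$ that is bounded below by $e(z)$. They are therefore
eventually constant, and so is $Q_n$. Now apply Lemma~\ref{lem:convex}
with $T$ the set of terms.

(2) Both $U_B$ and $U_{B+1}$ contain integer points. By
Lemma~\ref{lem:proj}(2) and part (1),
\[
P_B=Q_B\cap\Z^N=Q_{B+1}\cap\Z^N=P_{B+1}.
\]
By Proposition~\ref{prop:basic}, this non-empty set is $\wnt(R)$.
\end{proof}

\begin{exa}\label{ex:lower}
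The order of $B$ cannot be improved. Let $p\ge2$ and $q=p+1$, and take
the $N=2p+1$ variables $u_0,\dots,u_{p-1},v_0,\dots,v_{q-1}$ with the
relation
\[
u_0\le v_0\ \wedge\ \bigwedge_{i<p}u_i'=u_{(i+1)\bmod p}\ \wedge\
\bigwedge_{j<q}v_j'=v_{(j+1)\bmod q}.
\]
The zero vector starts an infinite run. The set $P_n$ is defined by the
inequalities $u_{k\bmod p}\le v_{k\bmod q}$ for $0\le k<n$. As $k$ ranges
over $0,\dots,pq-1$, each inequality $u_i\le v_j$ occurs exactly once.
None of them follows from the others: set $u_i=1$ and $v_j=0$, set the
other $u$'s to $0$, and set the other $v$'s to $1$. So the sets $P_n$
decrease strictly until $n=pq=(N^2-1)/4$.
\end{exa}

\subsection{Computing the Precondition in Polynomial Time}

It remains to compute $P_B$ and $P_{B+1}$. The \emph{table} of a
non-empty integer octagon $X$ is the list of the values $h_X(e)$, for all
terms $e$. The inequalities $e(x)\le h_X(e)$ with finite right-hand side
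form an octagonal constraint that defines $X$. So two non-empty integer
octagons are equal if and only if their tables are. The table of a
projection of $X$ is obtained by keeping the terms in the remaining
variables. Tables are computed by the standard \emph{tight closure}
algorithm.

\begin{prop}[\cite{BHZ}; see also \cite{Mine}]\label{prop:tight}
Given an octagonal constraint on $k$ variables, with constants of
absolute value at most $\nu\ge1$, one can decide whether it has an
integer solution, and if so compute the table of its integer solutions,
in time $O(k^3\log(2k\nu))$. The finite entries of the table have
absolute value at most $2k\nu$.
\end{prop}

The bound in \cite{BHZ} is stated as $O(k^3)$ arithmetic operations, and
the sizes of the numbers can be read off the algorithm. It runs
Floyd--Warshall on a graph with $2k$ vertices, weighted by the given
constants. It then replaces some distances by
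$\lfloor a/2\rfloor+\lfloor b/2\rfloor$, where $a$ and $b$ are distances.
If Floyd--Warshall is stopped at the first negative cycle, it handles
only weights of simple paths and sums of two such weights. A simple path
has fewer than $2k$ edges.

\begin{lem}\label{lem:power}
For $n\ge1$, the set $P_n$ is an integer octagon. One can decide whether
it is empty, and otherwise compute its table, in time
$O(N^3\log(2n)\log(2nN\mu))$. The finite entries have absolute value at
most $2(n+1)N\mu$.
\end{lem}
\begin{proof}
Each power $R^j$ is a projection of the integer points of $U_j$, so it is
an integer octagon by Lemma~\ref{lem:proj}. If it is non-empty, its table
is part of the table of those points. By Proposition~\ref{prop:tight},
its finite entries are then at most $2(j+1)N\mu$ in absolute value.

To compute the table of $R^{i+j}$ from those of $R^i$ and $R^j$, apply
Proposition~\ref{prop:tight} to the constraint
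$R^i(x,y)\wedge R^j(y,x')$, which has $3N$ variables, and keep the terms
in $x,x'$. Binary exponentiation reaches $R^n$ in $O(\log(2n))$ such
steps, with all exponents at most $n$. If some power on the way is empty,
then so is $P_n$. Otherwise $P_n$ is the projection of $R^n$ onto $x$.
\end{proof}

We can now prove (A).

\begin{thm}\label{thm:wnt}
For every octagonal relation $R$ on $\Z^N$, with $B=2N^2$,
\[
\wnt(R)=
\begin{cases}
P_B & \text{if } P_B=P_{B+1},\\
\emptyset & \text{otherwise.}
\end{cases}
\]
An octagonal constraint that defines $\wnt(R)$, with constants of
absolute value at most $6N^3\mu$, can be computed in time
$O(N^3\log(2N)\log(2N\mu))$. Whether $R$ is well founded can be decided
within the same time.
\end{thm}
\begin{proof}
If $P_B=P_{B+1}$, then $\wnt(R)=P_B$ by Proposition~\ref{prop:basic}. If
$\wnt(R)\ne\emptyset$, then $K$ has an infinite run and
$P_{B+1}\ne\emptyset$, so $P_B=P_{B+1}$ by
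Proposition~\ref{prop:stable}(2). This proves the formula.

The algorithm applies Lemma~\ref{lem:power} with $n=B$ and $n=B+1$. If
$P_{B+1}$ is empty or the two tables differ, it returns
$\mathbf{false}$, and $R$ is well founded. Otherwise it returns the table
of $P_B$, and $R$ is not well founded. The bounds follow from the lemma,
since $2(B+1)N\mu\le6N^3\mu$.
\end{proof}

\subsection{Linear Ranking Functions for Witness Relations}

\begin{defi}
A \emph{linear ranking function} for a relation $V$ on $\Z^N$ is a linear
form $f$ with integer coefficients for which there is a constant $\beta$
such that $f(x)>f(x')$ and $f(x)\ge\beta$ for all $(x,x')\in V$.
\end{defi}

We first construct a function over the reals. The idea is that a
transition can be continued forever if its displacement $x'-x$ starts an
infinite run of the homogeneous version of $K$. By
Proposition~\ref{prop:stable}, this condition is a finite linear system.

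\begin{lem}\label{lem:farkas}
If $K$ has no infinite run, then one can compute in polynomial time a
linear form $f$ with integer coefficients that is bounded below on $Q_B$
and satisfies $f(x)>f(x')$ for all $(x,x')\in K$.
\end{lem}
\begin{proof}
Write the constraint of $K$ as $Ax+A'x'\le c$. Write the constraint of
$U_B$ as $Gx+G'y\le b$, where $x$ is the first state of the run and $y$
collects the other states. Let $H$ be the relation on $\R^N$ defined by
$Ad+A'd'\le0$. Its runs of length $B$ are the solutions of $Gd+G'y\le0$.
The relation $H$ is an octagon, and it has the infinite run $0,0,\dots$.
By Propositions~\ref{prop:stable}(1) and~\ref{prop:basic} applied to $H$,
every point that starts a run of $H$ of length $B$ also starts an
infinite one.

We claim that the following system in $x,x',y$ has no real solution:
\begin{equation}\label{eq:system}
Ax+A'x'\le c,\qquad G(x'-x)+G'y\le0 .
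\end{equation}
Given a solution, take an infinite run $d^{(0)},d^{(1)},\dots$ of $H$
with $d^{(0)}=x'-x$. Put $x^{(0)}=x$ and $x^{(k+1)}=x^{(k)}+d^{(k)}$.
Then $(x^{(0)},x^{(1)})=(x,x')\in K$, and
\[
(x^{(k+1)},x^{(k+2)})=(x^{(k)},x^{(k+1)})+(d^{(k)},d^{(k+1)}).
\]
Since $K+H\subseteq K$, induction shows that $x^{(0)},x^{(1)},\dots$ is
an infinite run of $K$. This contradiction proves the claim.

By Farkas' lemma, there are integer row vectors $\lambda,\kappa\ge0$ with
\[
\lambda A=\kappa G,\qquad \lambda A'=-\kappa G,\qquad \kappa G'=0,\qquad
\lambda c<0 .
\]
They can be found in polynomial time, because \eqref{eq:system} has
$O(N^3)$ unknowns and $O(N^4)$ rows. Let $f(x)=-\kappa Gx$. For
$(x,x')\in K$,
\[
f(x')-f(x)=\lambda(Ax+A'x')\le\lambda c<0 .
\]
For $x\in Q_B$, choose $y$ with $Gx+G'y\le b$. Then
$f(x)=-\kappa(Gx+G'y)\ge-\kappa b$.
\end{proof}

Since $5^{2N}>2N^2$, the next theorem contains (B) as the case
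$m=5^{2N}$.

\begin{thm}\label{thm:rank}
Let $R$ be an octagonal relation on $\Z^N$, let $m>2N^2$, and let
$V=\{(x,x')\in R : x\in P_m\}$. The following are equivalent:
\begin{enumerate}
\item $R$ is well founded;
\item $V$ is well founded;
\item $V$ has a linear ranking function.
\end{enumerate}
An octagonal constraint for $V$, and a linear ranking function when there
is one, can be computed in time polynomial in $N$, $\log\mu$ and $\log m$.
\end{thm}
\begin{proof}
Clearly (3) implies (2). Every state of an infinite run of $R$ lies in
$P_m$, so such a run is also a run of $V$. Hence (2) implies (1).

Assume (1). If $P_m=\emptyset$, then $V$ is empty and $f=0$ is a ranking
function. Otherwise $P_{B+1}\supseteq P_m$ is non-empty, so $K$ has no
infinite run, by Proposition~\ref{prop:stable}(2). The form $f$ of
Lemma~\ref{lem:farkas} decreases on $K\supseteq V$ and is bounded below
on $Q_B\supseteq P_m$. This proves (3). The time bound follows from
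Lemmas~\ref{lem:power} and~\ref{lem:farkas}.
\end{proof}

\section{Finite Monoid Affine Relations}\label{sec:affine}

The second class of loops decided in \cite{BIK} consists of the relations
$x'=Ax+b\wedge\varphi(x)$ on $\Z^N$, where $b$ is an integer vector,
$\varphi$ is a Presburger formula, and the integer matrix $A$ has only
finitely many distinct powers. The argument for this class is short, and
we claim no novelty for it. It rests on the closed forms of Boigelot
\cite{Boi} and of Finkel and Leroux \cite{FL}.

\begin{thm}[\cite{BIK}]
For such a relation $R$, the set $\wnt(R)$ is effectively definable in
Presburger arithmetic. In particular, it is decidable whether $R$ is well
founded.
\end{thm}
\begin{proof}
Enumerate the powers of $A$ until $A^{a+p}=A^a$ with $a\ge0$ and $p\ge1$.
Let $F(x)=Ax+b$, so that $F^k(x)=A^kx+\sum_{j<k}A^jb$. For $k\ge a$, the
difference $F^{k+p}(x)-F^k(x)$ is the constant vector
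$v=\sum_{j=a}^{a+p-1}A^jb$. A state $x$ starts an infinite run if and
only if $\varphi(F^k(x))$ holds for all $k\ge0$, that is,
\[
\bigwedge_{0\le k<a}\varphi(F^k(x))\ \wedge
\bigwedge_{a\le k<a+p}\forall t\ge0\,.\ \varphi(F^k(x)+tv).
\]
This is a Presburger formula. Presburger arithmetic is decidable, and has
effective quantifier elimination with divisibility predicates \cite{Pre}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The conditional termination of an octagonal integer loop is determined by
its runs of length $2N^2$ and $2N^2+1$. Convexity gives this bound over
the reals, and rounding gives it over the integers. Applied to the
homogeneous loop, the same bound reduces the construction of a ranking
function to Farkas' lemma. The applications to whole programs in
\cite[Section~6]{BIK}, which we have not revisited, use (A) as a
subroutine and can use Theorem~\ref{thm:wnt} instead. By
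Example~\ref{ex:lower}, the optimal stabilization bound lies between
$(N^2-1)/4$ and $2N^2$ for odd $N\ge5$; we have not determined the
leading constant.

\end{document}
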